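\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\allowdisplaybreaks[1]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
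\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\Smax}{S_f^{\max}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Maximal $f$-divergences, matrix ancillas, and injectivity]
{Maximal $f$-divergences of completely positive maps, matrix ancillas, and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Okayasu's maximal $f$-divergence of completely positive maps from
operator convex functions to all convex functions on $(0,+\infty)$, by minimizing
over reverse tests. Joint lower semicontinuity in the point-$\sigma$-weak topology
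and martingale convergence hold in this generality. We prove that stabilization by
bimodules, as used by Hollands and Ranallo, yields the supremum of this divergence
over the normal states of the codomain. The codomain is an arbitrary von Neumann
algebra, and the maps need be neither normal nor unital.

The main result decides when matrix ancillas give the same value as bimodules.
Consider any divergence that is monotone, homogeneous, additive on direct sums, and
weak$^*$ lower semicontinuous. The two stabilizations agree for all channels into
$\cN$ if and only if $\cN$ is injective or the divergence is the maximal
$f$-divergence of an operator convex function.

Thus matrix ancillas compute the Belavkin--Staszewski channel divergence on every
von Neumann algebra, whereas for Araki's relative entropy the same property
characterizes injectivity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
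\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A classical $f$-divergence has many quantum extensions. The largest one measures
how cheaply two quantum states can be prepared from two classical distributions.
Matsumoto \cite{mat} defined it in this way, through reverse tests, for matrices and
every convex function $f$. For $\eta(t)=t\log t$ it is the Belavkin--Staszewski
(BS) relative entropy \cite{bs}. Hiai \cite{hiai} developed the theory on von
Neumann algebras for operator convex $f$.

For completely positive (CP) maps $\Phi,\Psi\colon\cM\to\cN$ and operator convex
$f$, Okayasu \cite{oka} constructed an operator-valued divergence
$\widehat S_f(\Phi\|\Psi)$. He proved that its value at each normal positive
functional is jointly lower semicontinuous in the point-$\sigma$-weak topology. He
also proved, for normal channels and $\sigma$-finite $\cN$, that
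\begin{equation}\label{eq:intro-hr}
 D_{\mathrm{BS}}^{\mathrm{HR}}(\Phi\|\Psi)
 =\bigl\|\widehat S_\eta(\Phi\|\Psi)\bigr\|_{\mathrm{ext}}.
\end{equation}
The left-hand side is the channel divergence of Hollands and Ranallo \cite{hr}, in
which the ancilla may be any von Neumann algebra commuting with $\cN$. For normal
functionals, Hiai, Mosonyi and Tomamichel have obtained weak lower semicontinuity
for every convex $f$ \cite[Theorem~D.6]{hmt}. For matrix algebras, closed formulas
of the type \eqref{eq:intro-hr} appear in \cite{ff,kw}, and for all operator convex
$f$ in \cite{jones}.

In this paper we first free both of Okayasu's theorems from their restrictions, and
then determine what is special about operator convex functions. Let $f$ be any
convex function on $(0,+\infty)$, let $\cM$ be a unital $C^*$-algebra, and let
$\cN$ be any von Neumann algebra. A reverse test of $(\Phi,\Psi)$ is an instrument
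$\Gamma$ on $[0,1]$ with $\Phi=\int t\,d\Gamma$ and $\Psi=\int(1-t)\,d\Gamma$. It
has an operator-valued cost $c_f(\Gamma)$, and we put
\[
 \Smax(\Phi\|\Psi)(\psi)\coloneqq\inf_\Gamma c_f(\Gamma)(\psi),
 \qquad\psi\in\cN_*^+.
\]
This is $\widehat S_f(\Phi\|\Psi)(\psi)$ when $f$ is operator convex. For every
convex $f$, point-$\sigma$-weak convergence of $(\Phi_i,\Psi_i)$ to $(\Phi,\Psi)$
implies
\[
 \Smax(\Phi\|\Psi)(\psi)\leq\liminf_i\Smax(\Phi_i\|\Psi_i)(\psi)
\]
(Theorem~\ref{thm:lsc}). Its stabilization $S_f^{\bi}$ by bimodules satisfies
\[
 S_f^{\bi}(\Phi\|\Psi)
 =\sup_\psi\Smax(\Phi\|\Psi)(\psi)
 =\min_\Gamma\sup_\psi c_f(\Gamma)(\psi),
\]
where $\psi$ runs over the normal states (Theorem~\ref{thm:norm}). In particular,
\eqref{eq:intro-hr} holds without $\sigma$-finiteness.

Our main result concerns an arbitrary divergence $\bS$ in the sense of
Definition~\ref{def:divergence}; examples are $\Smax$, Araki's relative entropy,
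and the norm distance. One may stabilize $\bS$ by bimodules or by matrix algebras
only. This gives two channel divergences $\bS^{\mat}\leq\bS^{\bi}$.
Theorem~\ref{thm:main} states that
\[
 \begin{gathered}
 \bS^{\mat}=\bS^{\bi}\\ \text{for all channels into }\cN
 \end{gathered}
 \quad\Longleftrightarrow\quad
 \begin{gathered}
 \cN\text{ is injective, or}\\
 \bS=\widehat S_f\text{ with $f$ operator convex}.
 \end{gathered}
\]
Hence the left-hand side of \eqref{eq:intro-hr} can always be computed with matrix
ancillas. Hollands and Ranallo reduce to matrix algebras under a hyperfiniteness
assumption \cite[Section~3]{hr}; none is needed here. Every divergence other than
the $\widehat S_f$, on the other hand, detects non-injectivity in every von Neumann
algebra. We also show that the $\widehat S_f$ are the only divergences that have an
operator-valued version (Corollary~\ref{cor:opvalued}).

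The closest precedent is Haagerup's theorem \cite{haa} that $\cN$ is injective
exactly when the decomposable and completely bounded norms agree for maps into
$\cN$. In view of Kirchberg's description of the decomposable norm by maximal
tensor products (see \cite{pisier}), the case of the norm distance should be
regarded as due to Haagerup. Our proof does not use that case. It combines a
modular form of Connes' hypertrace argument \cite{connes} with the concavity of a
channel divergence in the input state.

We end with measurement channels on the von Neumann algebra of a free product of
$n$ copies of $\mathbb Z/2\mathbb Z$. Their relative entropy is a positive constant
with bimodules and is $O(n^{-1}\log n)$ with matrix ancillas. All our results
concern a single use of the channel; regularized divergences are not treated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
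\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The letter $\cM$ stands for a unital $C^*$-algebra and $\cN\subseteq\bB(\cH)$ for a
nonzero von Neumann algebra, with set of normal states $\cS(\cN)$. The set of CP
maps from $\cM$ to $\cN$ is $\CP(\cM,\cN)$. A \emph{channel}, or ucp map, is a
unital CP map. We write $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$ and
$M_n=M_n(\C)$, and we use the convention $0\cdot(+\infty)=0$. The supports
$s(\psi)$ of the states $\psi\in\cS(\cN)$ form an upward directed family of
projections with supremum $1$.

The algebra $\cN$ is \emph{injective} if there is a ucp map $\bB(\cH)\to\cN$ fixing
$\cN$ pointwise. Injective algebras are semidiscrete: there are nets of normal ucp
maps $\alpha_i\colon\cN\to M_{n_i}$ and ucp maps $\beta_i\colon M_{n_i}\to\cN$ with
$\beta_i\alpha_i\to\id$ point-$\sigma$-weakly; see \cite{connes} and
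\cite[Proposition~3.8.2 and Section~9.3]{bo}.

As in \cite{huw,oka}, $\widehat\cN_{\mathrm{lb}}$ consists of the additive,
positively homogeneous, norm lower semicontinuous maps
$\cN_*^+\to(-\infty,+\infty]$ that are bounded below on $\cS(\cN)$. For any
function $m$ on $\cN_*^+$, put
\[
 \lmax(m)\coloneqq\sup_{\psi\in\cS(\cN)}m(\psi).
\]
For positive $m\in\widehat\cN_{\mathrm{lb}}$ this is the extended norm
$\|m\|_{\mathrm{ext}}$.

For a convex function $f\colon(0,+\infty)\to\mathbb R$, let
\[
 p_f(t)\coloneqq(1-t)f\Bigl(\frac t{1-t}\Bigr),\qquad 0<t<1,
\]
and define $p_f(0)$ and $p_f(1)$ as limits. Then
$p_f\colon[0,1]\to(-\infty,+\infty]$ is convex, lower semicontinuous, and bounded
below. The perspective of $f$ is $\phi_f(s,t)=(s+t)p_f(s/(s+t))$, with
$\phi_f(0,0)=0$. Let $\cP_f$ be the upward directed set of real continuous
functions $p\leq p_f$ on $[0,1]$. For every finite positive Borel measure $\mu$,
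\begin{equation}\label{eq:minorants}
 \int p_f\,d\mu=\sup_{p\in\cP_f}\int p\,d\mu.
\end{equation}
The identity function on $[0,1]$ is denoted by $\bt$.

Given $\Phi,\Psi\in\CP(\cM,\cN)$, let $(\pi,V,\cK)$ be a minimal Stinespring
representation of $\Phi+\Psi$. There is a unital $*$-representation
$\pi'\colon\cN'\to\pi(\cM)'$ with $\pi'(y')V=Vy'$; see
\cite[Theorem~1.3.1]{arv} or \cite[Lemma~3.5]{oka}. Put
\[
 \cD\coloneqq\pi(\cM)'\cap\pi'(\cN')',
 \qquad
 \Theta_T(a)\coloneqq V^*T\pi(a)V\quad(T\in\pi(\cM)').
\]

\begin{lemma}\label{lem:rn}
The linear map $T\mapsto\Theta_T$ is injective. It maps $\cD_+$ onto the set of
$\Theta\in\CP(\cM,\cN)$ such that $c(\Phi+\Psi)-\Theta$ is CP for some $c>0$.
\end{lemma}

\begin{proof}
With $\pi(\cM)'$ and $\bB(\cH)$ in place of $\cD$ and $\cN$, this is Arveson's
Radon--Nikodym theorem \cite[Theorem~1.4.2]{arv}. For a unitary $u'\in\cN'$ we have
$u'^*\Theta_T(\cdot)u'=\Theta_{\pi'(u')^*T\pi'(u')}$. By injectivity, $\Theta_T$ is
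$\cN$-valued exactly when $T$ commutes with $\pi'(\cN')$.
\end{proof}

In particular $\Phi=\Theta_{A'}$ and $\Psi=\Theta_{I-A'}$ for a positive
contraction $A'\in\cD$. We call $(\pi,V,\cK;A')$ the \emph{minimal realization} of
$(\Phi,\Psi)$. For operator convex $f$, Okayasu's divergence is
\begin{equation}\label{eq:okayasu}
 \widehat S_f(\Phi\|\Psi)=V^*p_f(A')V\in\widehat\cN_{\mathrm{lb}}.
\end{equation}
(The domain in \cite{oka} is a von Neumann algebra, but the formula does not need
this.) For such $f$, every isometry $W$ and every $0\leq X\leq I$, we have the
Jensen inequality \cite[Theorems~4.10(iii) and~7.2(1)]{huw}
\begin{equation}\label{eq:jensen}
 p_f(W^*XW)\leq W^*p_f(X)W
\end{equation}
between extended lower-semibounded operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{Maximal $f$-divergence for convex functions}{Maximal f-divergence for convex functions}}
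%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $f$ is a real convex function on $(0,+\infty)$. Operator convexity is
assumed only where it is stated.

\begin{definition}\label{def:rt}
A \emph{reverse test} of $\Phi,\Psi\in\CP(\cM,\cN)$ is a linear map
$\Gamma\colon g\mapsto\Gamma_g$ from $C[0,1]$ to the linear maps $\cM\to\cN$ such
that $\Gamma_g$ is CP for $g\geq0$ and
\[
 \Gamma_{\bt}=\Phi,\qquad\Gamma_{1-\bt}=\Psi.
\]
The set of reverse tests is denoted by $\RT(\Phi,\Psi)$. For $\psi\in\cN_*^+$ put
\[
 c_f(\Gamma)(\psi)\coloneqq\sup_{p\in\cP_f}\psi(\Gamma_p(1)),
 \qquad
 \Smax(\Phi\|\Psi)(\psi)\coloneqq\inf_{\Gamma\in\RT(\Phi,\Psi)}c_f(\Gamma)(\psi).
\]
When $\cN=\C$, we identify these functions with their values at the unique state.
\end{definition}

By \eqref{eq:minorants}, $c_f(\Gamma)(\psi)$ is the integral of $p_f$ against the
measure $g\mapsto\psi(\Gamma_g(1))$. Hence
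$c_f(\Gamma)\in\widehat\cN_{\mathrm{lb}}$. Consequently $\Smax(\Phi\|\Psi)$ is
positively homogeneous and superadditive on $\cN_*^+$, and it is at least
$(\min p_f)\,\psi(\Phi(1)+\Psi(1))$ at $\psi$.

\begin{remark}
For normal functionals $\rho,\sigma$ this is the usual minimization over reverse
tests \cite{mat}, \cite[Section~6]{hiai}. There one takes a normal unital positive
map $\Lambda\colon\cM\to L^\infty(X,\mu)$ and densities $u,v\geq0$ with
$\rho=\int u\Lambda(\cdot)\,d\mu$ and $\sigma=\int v\Lambda(\cdot)\,d\mu$, at the
cost $\int\phi_f(u,v)\,d\mu$. The formula
$\Gamma_g=\int g(u/(u+v))(u+v)\Lambda(\cdot)\,d\mu$ gives a reverse test with the
same cost. Every $\Gamma$ arises in this way: take $\mu(g)=\Gamma_g(1)$, $u=\bt$,
$v=1-\bt$, and let $\Lambda(a)$ be the density of $g\mapsto\Gamma_g(a)$.
\end{remark}

\begin{lemma}\label{lem:gamma}
The formula $\Gamma_g=\Theta_{\gamma(g)}$ is a bijection between $\RT(\Phi,\Psi)$
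and the unital positive maps $\gamma\colon C[0,1]\to\cD$ with $\gamma(\bt)=A'$.
\end{lemma}

\begin{proof}
For $g\geq0$, the map $\|g\|(\Phi+\Psi)-\Gamma_g=\Gamma_{\|g\|-g}$ is CP. Now apply
Lemma~\ref{lem:rn}.
\end{proof}

Thus there is always a \emph{spectral} reverse test, given by $\gamma(g)=g(A')$.
The next result is the version for CP maps of theorems of Matsumoto \cite{mat} and
Hiai \cite[Theorem~6.3]{hiai}.

\begin{proposition}\label{prop:agree}
If $f$ is operator convex, then $\Smax(\Phi\|\Psi)=\widehat S_f(\Phi\|\Psi)$.
\end{proposition}

\begin{proof}
The spectral reverse test has cost \eqref{eq:okayasu}. Any $\gamma$ as in
Lemma~\ref{lem:gamma} is ucp, since its domain is commutative. So
$\gamma(g)=W^*g(X)W$ for an isometry $W$ and some $0\leq X\leq I$, with
$W^*XW=A'$. By \eqref{eq:jensen}, its cost $V^*W^*p_f(X)WV$ dominates
$V^*p_f(A')V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
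\section{Fundamental properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Sums of reverse tests are reverse tests, and their costs add. Precomposing a
reverse test with a ucp map does not change its cost. Hence $\Smax$ is jointly
subadditive and decreases under ucp precomposition.

\subsection{Joint lower semicontinuity}

Convergent nets of CP maps need not be bounded, so we record the compactness
argument in the following form.

\begin{lemma}\label{lem:compact}
Suppose that $\Phi_i\to\Phi$ and $\Psi_i\to\Psi$ point-$\sigma$-weakly in
$\CP(\cM,\cN)$. Let $\Gamma^i\in\RT(\Phi_i,\Psi_i)$, and let $\cU$ be an
ultrafilter containing the tails of the index set. Then the $\sigma$-weak limits
$\Gamma_g(a)\coloneqq\lim_{\cU}\Gamma^i_g(a)$ exist,
$\Gamma\in\RT(\Phi,\Psi)$, and
\[
 c_f(\Gamma)(\psi)\leq\lim_{\cU}c_f(\Gamma^i)(\psi),\qquad\psi\in\cN_*^+.
\]
\end{lemma}

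\begin{proof}
For positive $g$, $a$ and $\psi$,
\[
 0\leq\psi(\Gamma^i_g(a))\leq\|g\|\,\|a\|\,\psi(\Phi_i(1)+\Psi_i(1)),
\]
and the right-hand side converges to $\|g\|\,\|a\|\,\psi(\Phi(1)+\Psi(1))$. By
linearity, $\lim_{\cU}\psi(\Gamma^i_g(a))$ exists for all $g$, $a$ and
$\psi\in\cN_*$, and it is a bounded linear function of $\psi$. This defines
$\Gamma_g(a)\in\cN$. The conditions in Definition~\ref{def:rt} pass to
$\sigma$-weak limits. Finally, for $p\in\cP_f$,
\[
 \psi(\Gamma_p(1))=\lim_{\cU}\psi(\Gamma_p^i(1))\leq\lim_{\cU}c_f(\Gamma^i)(\psi).
 \qedhere
\]
\end{proof}

In particular, the convex set $\RT(\Phi,\Psi)$ is compact for pointwise
$\sigma$-weak convergence.

\begin{theorem}\label{thm:lsc}
Let $f$ be convex and $\psi\in\cN_*^+$. The infimum defining
$\Smax(\Phi\|\Psi)(\psi)$ is attained. If $\Phi_i\to\Phi$ and $\Psi_i\to\Psi$
point-$\sigma$-weakly in $\CP(\cM,\cN)$, then
\[
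 \Smax(\Phi\|\Psi)(\psi)\leq\liminf_i\Smax(\Phi_i\|\Psi_i)(\psi).
\]
\end{theorem}

\begin{proof}
For attainment, apply Lemma~\ref{lem:compact} to a minimizing sequence for the
fixed pair $(\Phi,\Psi)$. For the inequality, apply it to optimal reverse tests
$\Gamma^i$ and to an ultrafilter along which $\Smax(\Phi_i\|\Psi_i)(\psi)$ tends to
its lower limit.
\end{proof}

By Proposition~\ref{prop:agree}, this contains \cite[Theorem~4.9]{oka}.

\subsection{Martingale convergence}

The next theorem extends \cite[Theorem~4.11]{oka} to convex functions.

\begin{theorem}
Let $\cM$ be a von Neumann algebra and $(\cM_i)$ an increasing net of unital von
Neumann subalgebras with $\sigma$-weakly dense union. For normal
$\Phi,\Psi\in\CP(\cM,\cN)$ and $\psi\in\cN_*^+$,
\[
 \Smax(\Phi|_{\cM_i}\|\Psi|_{\cM_i})(\psi)\uparrow\Smax(\Phi\|\Psi)(\psi).
\]
\end{theorem}

\begin{proof}
Restricting reverse tests shows that the net increases to some
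$s\leq\Smax(\Phi\|\Psi)(\psi)$. Let $P_i$ be the projection onto
$\overline{\pi(\cM_i)V\cH}$. Since $\pi$ is normal, $P_i\uparrow I$. The space
$P_i\cK$ carries the minimal realization of the restricted pair, with derivative
$P_iA'P_i$. By Lemma~\ref{lem:gamma}, an optimal reverse test of this pair gives a
positive map $\gamma_i\colon C[0,1]\to P_i\bB(\cK)P_i$ with
\[
 \gamma_i(1)=P_i,\qquad\gamma_i(\bt)=P_iA'P_i,\qquad
 \psi(V^*\gamma_i(p)V)\leq s\quad(p\in\cP_f),
\]
whose range commutes with $\pi(\cM_i)$ and $\pi'(\cN')$. A point-$\sigma$-weak
cluster point of $(\gamma_i)$ is unital and positive, takes values in $\cD$, and
sends $\bt$ to $A'$. It defines a reverse test of $(\Phi,\Psi)$ whose cost at
$\psi$ is at most $s$.
\end{proof}

\subsection{Maximality}

\begin{definition}\label{def:divergence}
A \emph{divergence} $\bS$ assigns a value $\bS(\rho\|\sigma)\in(-\infty,+\infty]$
to each pair of positive functionals on each unital $C^*$-algebra, subject to the
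following conditions.
\begin{enumerate}
\item[(D1)] $\bS(\rho\circ\alpha\|\sigma\circ\alpha)\leq\bS(\rho\|\sigma)$ for
every ucp map $\alpha$.
\item[(D2)] $\bS(\lambda\rho\|\lambda\sigma)=\lambda\bS(\rho\|\sigma)$ for
$\lambda\geq0$, and
\[
 \bS(\rho_1\oplus\rho_2\|\sigma_1\oplus\sigma_2)
 =\bS(\rho_1\|\sigma_1)+\bS(\rho_2\|\sigma_2).
\]
\item[(D3)] On each algebra, $\bS$ is jointly weak$^*$ lower semicontinuous.
\item[(D4)] On the algebra $\C$, the value $f(r)\coloneqq\bS(r\|1)$ is finite for
$r>0$.
\end{enumerate}
We call $f$ the \emph{classical function} of $\bS$.
\end{definition}

Araki's relative entropy \cite[Chapter~5]{op} is a divergence with $f=\eta$. The
norm distance $\|\rho-\sigma\|$ is one with $f(r)=|r-1|$.

Applying (D1) to the diagonal embedding shows that every divergence is jointly
subadditive. So $t\mapsto\bS(t\|1-t)$ is convex and lower semicontinuous on
$[0,1]$. It follows that $f$ is convex and that $\bS=\phi_f$ on $\C$. Applying (D1)
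to the unit map and to a state, we obtain
\begin{equation}\label{eq:scalar}
 \bS(\rho\|\sigma)\geq\phi_f(\rho(1),\sigma(1)),
 \qquad
 \bS(t\nu\|(1-t)\nu)=p_f(t)\nu(1)
\end{equation}
for positive functionals $\rho,\sigma,\nu$ and $0\leq t\leq1$.

\begin{proposition}\label{prop:maximal}
$\Smax$ is the largest divergence with classical function $f$.
\end{proposition}

\begin{proof}
We have proved (D1) and (D3). Reverse tests can be rescaled, and those on a direct
sum are the direct sums of their restrictions; this gives (D2). A reverse test of
the scalars $(s,t)$ is a measure of mass $s+t$ and barycenter $s/(s+t)$. So
$\Smax=\phi_f$ on $\C$ by the scalar Jensen inequality.

Let $\bS$ have classical function $f$, and let $\Gamma\in\RT(\rho,\sigma)$. Choose
a finite continuous partition of unity $(g_k)$ on $[0,1]$ with supports of diameter
at most $\delta$. Let $t_k$ minimize $p_f$ on the support of $g_k$, and put
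\[
 \rho_\delta=\sum_kt_k\Gamma_{g_k},\qquad
 \sigma_\delta=\sum_k(1-t_k)\Gamma_{g_k}.
\]
Since $\sum_kp_f(t_k)g_k\in\cP_f$, subadditivity and \eqref{eq:scalar} give
$\bS(\rho_\delta\|\sigma_\delta)\leq c_f(\Gamma)$. As $\delta\to0$, the pair
$(\rho_\delta,\sigma_\delta)$ converges in norm to $(\rho,\sigma)$. Thus
$\bS(\rho\|\sigma)\leq c_f(\Gamma)$ by (D3).
\end{proof}

\begin{lemma}\label{lem:determined}
Let $\bS$ be a divergence whose classical function $f$ is operator convex. If
$\bS=\widehat S_f$ on pairs of faithful functionals on matrix algebras, then
$\bS=\widehat S_f$ on every unital $C^*$-algebra.
\end{lemma}

\begin{proof}
Propositions~\ref{prop:agree} and~\ref{prop:maximal} give $\bS\leq\widehat S_f$.
For arbitrary $\rho,\sigma$ on a matrix algebra, lower semicontinuity and
subadditivity give
\[
 \widehat S_f(\rho\|\sigma)
 \leq\liminf_{\varepsilon\downarrow0}
 \bS(\rho+\varepsilon\Tr\|\sigma+\varepsilon\Tr)\leq\bS(\rho\|\sigma).
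\]
So the two divergences agree on matrix algebras.

Now let $\rho,\sigma$ be defined on $\cB$. Let $(\pi,\cK,\zeta)$ be the GNS triple
of $\rho+\sigma$, and let $A'$ be the derivative of $\rho$. Fix $0<\varepsilon<1$
and a finite set $F=\{y_1,\dots,y_k\}\subseteq\cB$. For small $\delta>0$ put
\[
 x_1=(1-\varepsilon)^{1/2}1,\qquad x_{j+1}=\delta y_j,\qquad
 x_{k+2}=\Bigl(\varepsilon1-\delta^2\sum_jy_j^*y_j\Bigr)^{1/2}.
\]
Then $\alpha(e_{ij})=x_i^*x_j$ defines a ucp map $\alpha\colon M_{k+2}\to\cB$. Let
$P$ be the projection onto the span of the vectors $\pi(x_j)\zeta$. The vector
$\sum_je_j\otimes\pi(x_j)\zeta$ is cyclic for $M_{k+2}$ in $\C^{k+2}\otimes P\cK$.
It implements $(\rho+\sigma)\circ\alpha$, and the derivative of $\rho\circ\alpha$
is $1\otimes PA'P$. Hence, for $p\in\cP_f$,
\begin{align*}
 \bS(\rho\|\sigma)
 \geq\widehat S_f(\rho\circ\alpha\|\sigma\circ\alpha)
 &\geq\sum_j\langle p(PA'P)\pi(x_j)\zeta,\pi(x_j)\zeta\rangle\\
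 &\geq(1-\varepsilon)\langle p(PA'P)\zeta,\zeta\rangle
 -\varepsilon\|p\|\,\|\zeta\|^2.
\end{align*}
The range of $P$ contains $\pi(F)\zeta$. As $F$ increases, $P\to I$ and
$p(PA'P)\to p(A')$ strongly. Letting $\varepsilon\to0$ and taking the supremum over
$p$, we get $\bS(\rho\|\sigma)\geq\widehat S_f(\rho\|\sigma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilization by bimodules and by matrix algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Following \cite[Definition~3.4]{hr}, an \emph{ancilla} for $\cN$ is a triple
$\fa=(\cA,\theta,\xi)$. Here $\cA$ is a von Neumann algebra, $\theta$ is a unital
$*$-representation of $\cN\odot\cA$ that is normal on each factor, and $\xi$ is a
unit vector. (Since $\cA$ is arbitrary, we do not pass to its opposite.) For
$\Theta\in\CP(\cM,\cN)$ put
\[
 \Theta_\fa\coloneqq\omega_\xi\circ\theta\circ(\Theta\otimes\id_\cA),
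 \qquad
 \psi_\fa\coloneqq\omega_\xi(\theta(\,\cdot\otimes1))\in\cS(\cN).
\]
Then $\Theta_\fa$ is a positive functional on $\cM\otimes_{\max}\cA$, and
$\Theta_\fa(1)=\psi_\fa(\Theta(1))$.

We call $\fa$ a \emph{matrix ancilla} if $\cA=M_n$ for some $n$. In that case
$\omega_\xi\circ\theta$ is an arbitrary normal state of $\cN\otimes M_n$. The
\emph{standard ancilla} of $\psi\in\cS(\cN)$ is obtained by putting $\cN$ in
standard form and taking $\cA=\cN'$, $\theta(x\otimes y')=xy'$, and the vector
$\xi_\psi$ in the natural cone that implements $\psi$. For this ancilla we write
$\Theta_\psi$ in place of $\Theta_\fa$.

\begin{definition}
For a divergence $\bS$ and $\Phi,\Psi\in\CP(\cM,\cN)$, let
\[
 \bS^{\bi}(\Phi\|\Psi)\coloneqq\sup_{\fa}\bS(\Phi_\fa\|\Psi_\fa),
 \qquad
 \bS^{\mat}(\Phi\|\Psi)\coloneqq\sup_{\fa\ \text{matrix}}\bS(\Phi_\fa\|\Psi_\fa).
\]
For $\bS=\Smax$ we write $S_f^{\bi}$ and $S_f^{\mat}$.
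\end{definition}

Hollands and Ranallo define the BS entropy of $(\Phi_\fa,\Psi_\fa)$ by a
variational formula. By \cite[Lemma~8.1]{oka}, applied in the GNS representation of
$\Phi_\fa+\Psi_\fa$, its value is $\widehat S_\eta(\Phi_\fa\|\Psi_\fa)$. Thus
$D_{\mathrm{BS}}^{\mathrm{HR}}=S_\eta^{\bi}$.

\subsection{The norm formula}

The following lemma rests on the correspondence of Effros and Lance \cite{el}
between CP maps and functionals on a tensor product. The cyclicity argument is the
one in the proof of \cite[Theorem~8.3]{oka}.

\begin{lemma}\label{lem:standard}
For $\psi\in\cS(\cN)$ with support $e$,
\[
 \Smax(\Phi_\psi\|\Psi_\psi)=\Smax(e\Phi e\|e\Psi e)(\psi).
\]
\end{lemma}

\begin{proof}
Let $\cN$ be in standard form, so that $\overline{\cN'\xi_\psi}=e\cH$. Take the
minimal realization $(\pi,V,\cK;A')$ of $(e\Phi e,e\Psi e)$, and put
$\zeta=V\xi_\psi$. Then
\[
 \Phi_\psi(a\otimes y')=\langle A'\pi(a)\pi'(y')\zeta,\zeta\rangle,
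\]
and the same holds for $\Psi_\psi$ with $I-A'$. Since $V=Ve$,
\[
 \overline{\operatorname{span}}\,\pi(\cM)\pi'(\cN')\zeta
 =\overline{\operatorname{span}}\,\pi(\cM)Ve\cH=\cK.
\]
So $a\otimes y'\mapsto\pi(a)\pi'(y')$ is the GNS representation of
$\Phi_\psi+\Psi_\psi$, and its commutant is $\cD$. By Lemma~\ref{lem:gamma}, the
reverse tests of both pairs are parametrized by the same maps $\gamma$. In both
cases the cost is $\sup_{p\in\cP_f}\langle\gamma(p)\zeta,\zeta\rangle$.
\end{proof}

\begin{theorem}\label{thm:norm}
For every convex $f$, every von Neumann algebra $\cN$, and all
$\Phi,\Psi\in\CP(\cM,\cN)$,
\[
 S_f^{\bi}(\Phi\|\Psi)
 =\lmax\bigl(\Smax(\Phi\|\Psi)\bigr)
 =\min_{\Gamma\in\RT(\Phi,\Psi)}\lmax(c_f(\Gamma)).
\]
Standard ancillas suffice in the supremum defining the left-hand side.
\end{theorem}

\begin{proof}
If $\Gamma\in\RT(\Phi,\Psi)$, then $g\mapsto(\Gamma_g)_\fa$ is a reverse test of
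$(\Phi_\fa,\Psi_\fa)$ with cost $c_f(\Gamma)(\psi_\fa)$. Therefore
\begin{align*}
 s\coloneqq\sup_{\psi\in\cS(\cN)}\Smax(\Phi_\psi\|\Psi_\psi)
 &\leq S_f^{\bi}(\Phi\|\Psi)\\
 &\leq\lmax\bigl(\Smax(\Phi\|\Psi)\bigr)
 \leq\inf_\Gamma\lmax(c_f(\Gamma)).
\end{align*}
We may assume $s<+\infty$. It remains to find $\Gamma$ with
$\lmax(c_f(\Gamma))\leq s$.

Fix $\psi\in\cS(\cN)$. Let $\psi_0$ be a normal state whose support $e$ dominates
$s(\psi)$, and put $m=\Smax(e\Phi e\|e\Psi e)$. For $0<\varepsilon<1$, the state
$(1-\varepsilon)\psi+\varepsilon\psi_0$ has support $e$. Superadditivity and
Lemma~\ref{lem:standard} give
\[
 (1-\varepsilon)m(\psi)+\varepsilon m(\psi_0)
 \leq m\bigl((1-\varepsilon)\psi+\varepsilon\psi_0\bigr)\leq s.
\]
Since $m(\psi_0)>-\infty$, we get $m(\psi)\leq s$. As $e\uparrow1$ through such
supports, $e\Phi e\to\Phi$ and $e\Psi e\to\Psi$ point-$\sigma$-weakly. Hence
$\Smax(\Phi\|\Psi)(\psi)\leq s$ by Theorem~\ref{thm:lsc}.

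For $p\in\cP_f$, the function $(\Gamma,\psi)\mapsto\psi(\Gamma_p(1))$ is affine in
each variable. It is continuous in $\Gamma$, which ranges over a compact convex
set. Fan's minimax theorem \cite{fan} yields
\[
 \min_\Gamma\sup_{\psi\in\cS(\cN)}\psi(\Gamma_p(1))
 =\sup_{\psi\in\cS(\cN)}\min_\Gamma\psi(\Gamma_p(1))\leq s.
\]
So the closed sets $\{\Gamma:\Gamma_p(1)\leq s1\}$ are nonempty. They decrease as
$p$ increases in $\cP_f$, and by compactness they have a common point.
\end{proof}

\subsection{Matrix ancillas}

\begin{proposition}\label{prop:injective}
If $\cN$ is injective, then $\bS^{\mat}(\Phi\|\Psi)=\bS^{\bi}(\Phi\|\Psi)$ for
every divergence $\bS$ and all $\Phi,\Psi\in\CP(\cM,\cN)$.
\end{proposition}

\begin{proof}
Fix an ancilla $\fa=(\cA,\theta,\xi)$, and take $\alpha_i,\beta_i$ from
semidiscreteness. The functionals $(\beta_i\alpha_i\Phi)_\fa$ are uniformly bounded
and converge to $\Phi_\fa$ on elementary tensors, hence weak$^*$. The same holds
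for $\Psi$. By (D3), it suffices to show that
\[
 \bS\bigl((\beta\alpha\Phi)_\fa\|(\beta\alpha\Psi)_\fa\bigr)
 \leq\bS^{\mat}(\Phi\|\Psi)
\]
for normal ucp maps $\alpha\colon\cN\to M_n$ and $\beta\colon M_n\to\cN$.

The GNS space of the state $\beta_\fa$ on $M_n\otimes\cA$ has the form
$\C^n\otimes\cK_1$, with $\cA$ acting on $\cK_1$. The cyclic vector $\zeta$ lies in
$\C^n\otimes\cK_0$ for a subspace $\cK_0$ of dimension $k\leq n$. Compression to
$\cK_0$ is a ucp map $\chi\colon\cA\to M_k$, and
$\Omega=\omega_\zeta\circ(\alpha\otimes\id)$ is a normal state on $\cN\otimes M_k$.
We have
\[
 (\beta\alpha\Phi)_\fa=\Omega\circ(\Phi\otimes\id_{M_k})\circ(\id_\cM\otimes\chi),
\]
and likewise for $\Psi$. The claim follows from (D1).
\end{proof}

Normal states of $\cN\otimes M_n$ extend to normal states of
$\bB(\cH)\otimes M_n$. So $\bS^{\mat}(\Phi\|\Psi)$ does not change when the
codomain is enlarged to the injective algebra $\bB(\cH)$. By
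Proposition~\ref{prop:injective}, it therefore also dominates the value obtained
from any normal state on a spatial tensor product $\cN\bar\otimes\cA$.

\begin{corollary}\label{cor:mat}
Let $\Phi,\Psi\in\CP(\cM,\cN)$, with $\cN$ arbitrary.
\begin{enumerate}
\item For every convex $f$, the value $S_f^{\mat}(\Phi\|\Psi)$ is the minimum of
$\lmax(c_f(\Gamma))$ over all $\bB(\cH)$-valued reverse tests $\Gamma$.
\item If $f$ is operator convex, then
\[
 S_f^{\mat}(\Phi\|\Psi)=S_f^{\bi}(\Phi\|\Psi)
 =\lmax\bigl(\widehat S_f(\Phi\|\Psi)\bigr).
\]
\item If $\Phi$ and $\Psi$ are channels, then
\[
 D_{\mathrm{BS}}^{\mathrm{HR}}(\Phi\|\Psi)=S_\eta^{\mat}(\Phi\|\Psi)
 =\bigl\|\widehat S_\eta(\Phi\|\Psi)\bigr\|_{\mathrm{ext}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition~\ref{prop:injective} and Theorem~\ref{thm:norm} with
codomain $\bB(\cH)$. For (2), use Proposition~\ref{prop:agree} as well. The
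expression \eqref{eq:okayasu} is the same for the codomains $\cN$ and $\bB(\cH)$,
and so is its $\lmax$. For (3), the inequality $p_\eta\geq2\bt-1$ gives
$\widehat S_\eta(\Phi\|\Psi)\geq\Phi(1)-\Psi(1)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divergences for which matrix ancillas suffice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\bS$ is a fixed divergence with classical function $f$.

\subsection{Dependence on the input state}

Suppose that unital $C^*$-algebras $\cC$ and $\cB$ act on one Hilbert space by
commuting unital representations. For a vector $\zeta$ and $G\in\cC_+$, define a
positive functional on $\cB$ by
\[
 \zeta[G](b)\coloneqq\langle Gb\zeta,\zeta\rangle.
\]
Let $A\in\cC$ with $0\leq A\leq1$, and let $\omega\neq0$ be a positive functional
on $\cC$ with GNS triple $(\pi_\omega,\cK_\omega,\zeta_\omega)$. Taking
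$\cB=\pi_\omega(\cC)'$, we put
\[
 H_A(\omega)\coloneqq\bS\bigl(\zeta_\omega[A]\,\big\|\,\zeta_\omega[1-A]\bigr),
 \qquad H_A(0)\coloneqq0.
\]
Part (2) of the next lemma is the concavity of channel divergences in the input
state, which is familiar in finite dimensions; see \cite{khw}.

\begin{lemma}\label{lem:H}
The function $H_A$ has the following properties.
\begin{enumerate}
\item If $\omega_\zeta=\omega$ on $\cC$, then
$\bS(\zeta[A]\|\zeta[1-A])\leq H_A(\omega)$. Equality holds if $\cB$ is the
commutant of $\cC$.
\item $H_A$ is positively homogeneous and superadditive, and
\[
 H_A(\omega)\geq\phi_f(\omega(A),\omega(1-A)).
\]
\item If $1=\sum_kG_k$ and $A=\sum_kt_kG_k$ are finite sums with $G_k\in\cC_+$ and
$0<t_k<1$, then $H_A(\omega)\leq\sum_kp_f(t_k)\omega(G_k)$.
\item Let $\cC=M_d$, and let $\cR$ be a unital $C^*$-algebra. For positive
functionals $\varphi$ on $\cR$ and $\Omega$ on $M_d\otimes\cR$, and for $z\in\cR$
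with $0\leq z\leq1$,
\begin{align*}
 H_{A\otimes1}(\omega\otimes\varphi)&\geq\varphi(1)H_A(\omega),\\
 H_{A\otimes1}(\Omega)&\leq H_A\bigl(\Omega(\,\cdot\otimes z)\bigr)
 +H_A\bigl(\Omega(\,\cdot\otimes(1-z))\bigr).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The isometry $U\colon\pi_\omega(c)\zeta_\omega\mapsto c\zeta$ intertwines the
two actions of $\cC$. The ucp map $b\mapsto U^*bU$ from $\cB$ to
$\pi_\omega(\cC)'$ pulls $\zeta_\omega[G]$ back to $\zeta[G]$. Now apply (D1). If
$\cB$ is the commutant of $\cC$, choose a state $\chi$ on $\pi_\omega(\cC)'$. The
ucp map $x\mapsto UxU^*+\chi(x)(1-UU^*)$ takes values in $\cB$ and pulls $\zeta[G]$
back to $\zeta_\omega[G]$.

(2) Homogeneity and the lower bound follow from (D2) and \eqref{eq:scalar}. For
superadditivity, apply (1) and (D2) to $\zeta_{\omega_1}\oplus\zeta_{\omega_2}$ and
$\cB=\pi_{\omega_1}(\cC)'\oplus\pi_{\omega_2}(\cC)'$.

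(3) We have $\zeta_\omega[A]=\sum_kt_k\zeta_\omega[G_k]$ and
$\zeta_\omega[1-A]=\sum_k(1-t_k)\zeta_\omega[G_k]$. Use subadditivity and
\eqref{eq:scalar}.

(4) For the first inequality, apply (1) to $\zeta_\omega\otimes\zeta_\varphi$ and
$\cB=\pi_\omega(M_d)'\otimes1$. For the second, work in the GNS representation of
$\Omega$, with $\cB$ the commutant of $M_d\otimes\cR$. Put
$\zeta_1=(1\otimes z^{1/2})\zeta_\Omega$ and
$\zeta_2=(1\otimes(1-z)^{1/2})\zeta_\Omega$. For $G\in(M_d)_+$,
\[
 \zeta_\Omega[G\otimes1]=\zeta_1[G\otimes1]+\zeta_2[G\otimes1].
\]
Use subadditivity, and then apply (1) to the algebra $M_d$ and each $\zeta_j$.
\end{proof}

\begin{lemma}\label{lem:nonadditive}
Suppose that $\bS$ is not the maximal divergence of an operator convex function.
Then $f$ is not affine. Moreover, there are $A\in M_d$ with spectrum in $(0,1)$ and
faithful positive functionals $\omega_1,\omega_2$ on $M_d$ such that
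\begin{equation}\label{eq:nonadditive}
 H_A(\omega_1)+H_A(\omega_2)<H_A(\omega_1+\omega_2).
\end{equation}
\end{lemma}

\begin{proof}
For a matrix $A$ with spectrum in $(0,1)$, Lemma~\ref{lem:H}(3) applied to the
spectral decomposition gives
\begin{equation}\label{eq:spectral-bound}
 H_A(\omega)\leq\omega(p_f(A)).
\end{equation}
Assume for a contradiction that equality holds for all such $A$ and all faithful
$\omega$.

Let $T_1,T_2$ be positive definite matrices with spectral decompositions
$T_i=\sum_kr_{ik}P_{ik}$. Put $T=(T_1+T_2)/2$, $C=(1+T)^{-1/2}$, $A=CTC$, and
\[
 G_{ik}=\tfrac12(1+r_{ik})CP_{ik}C,\qquad t_{ik}=\frac{r_{ik}}{1+r_{ik}}.
\]
Then $\sum G_{ik}=1$ and $\sum t_{ik}G_{ik}=A$. Since $(1+r)p_f(r/(1+r))=f(r)$,
Lemma~\ref{lem:H}(3) gives
\[
 \omega(Cf(T)C)=\omega(p_f(A))=H_A(\omega)
 \leq\tfrac12\omega\bigl(C(f(T_1)+f(T_2))C\bigr)
\]
for all faithful $\omega$. As $f$ is continuous, it is operator convex.

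Next let $\rho,\sigma$ be faithful on $M_d$, and let $(\pi,\cK,\zeta)$ be the GNS
triple of $\rho+\sigma$. The algebra $\cC=\pi(M_d)'$ is isomorphic to $M_d$, the
functional $\omega_\zeta$ is faithful on it, and the derivative $A'\in\cC$ has
spectrum in $(0,1)$. By Lemma~\ref{lem:H}(1),
\[
 \bS(\rho\|\sigma)=H_{A'}(\omega_\zeta)=\omega_\zeta(p_f(A'))
 =\widehat S_f(\rho\|\sigma).
\]
Lemma~\ref{lem:determined} now gives $\bS=\widehat S_f$, contrary to the
hypothesis.

So \eqref{eq:spectral-bound} is strict for some $A$ and some faithful $\omega_1$.
This is impossible for affine $f$, by the lower bound in Lemma~\ref{lem:H}(2).
Rescale $\omega_1$ so that $\omega_2\coloneqq\Tr-\omega_1$ is faithful and
positive. Write $\Tr$ as the sum of the vector states of an eigenbasis of $A$.
Lemma~\ref{lem:H}(2) then gives $H_A(\Tr)\geq\Tr p_f(A)$, whereas
$H_A(\omega_1)+H_A(\omega_2)<\Tr p_f(A)$.
\end{proof}

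We use this failure of additivity through two linear majorants of $H_A$. Their
error at one point is small compared with the difference of their slopes.

\begin{lemma}\label{lem:tangents}
Let $A,\omega_1,\omega_2$ be as in Lemma~\ref{lem:nonadditive}. After rescaling
$\omega_1$, the following holds with $h\coloneqq H_A(\omega_1+\omega_2)$. For every
$0<\delta<1$ there are real numbers $a_\pm,b_\pm$ such that
$\kappa\coloneqq a_--a_+>0$ and
\begin{gather}
 H_A(r_1\omega_1+r_2\omega_2)\leq a_\pm r_1+b_\pm r_2
 \qquad(r_1,r_2\geq0),\label{eq:majorant}\\
 h\leq a_\pm+b_\pm\leq h+\delta\kappa.\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
The function $H_A$ is finite and concave, hence continuous, on the open cone of
faithful functionals. Let $k(r)=H_A(r\omega_1+\omega_2)$ for $r>0$. If
$k(r)=ar+b$, then letting $r\to0$ and $r\to+\infty$ gives $b=H_A(\omega_2)$ and
$a=H_A(\omega_1)$. This contradicts \eqref{eq:nonadditive}. So there is a point in
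no neighborhood of which $k$ is affine. By rescaling $\omega_1$, we may take this
point to be $1$.

Let $a_\pm r+b_\pm$ be supporting lines of the concave function $k$ at
$1\pm\delta$. Then $\kappa>0$, since $k$ is not affine on $[1-\delta,1+\delta]$.
Homogeneity and continuity give \eqref{eq:majorant}, and hence the first inequality
in \eqref{eq:near}. If $a_0$ is the slope of a supporting line at $1$, then
$a_+\leq a_0\leq a_-$, and
\[
 a_\pm+b_\pm=k(1\pm\delta)\mp\delta a_\pm
 \leq h\pm\delta(a_0-a_\pm)\leq h+\delta\kappa.\qedhere
\]
\end{proof}

\subsection{Non-injective algebras}

Call a map on $\bB(\cH)$ \emph{inner} if it is a finite sum
$z\mapsto\sum_jc_j^*zc_j$ with $c_j\in\cN$. For $\psi\in\cS(\cN)$, call a pair
$(\vartheta_1,\vartheta_2)$ of inner maps \emph{$\psi$-balanced} if
$\psi\circ\vartheta_1=\psi\circ\vartheta_2$ on $\cN$. For a trace $\psi$ and a
unitary $u\in\cN$, the pair $(\Ad u,\id)$ is an example. The next lemma is a
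modular version of the hypertrace criterion of Connes \cite{connes}.

\begin{lemma}\label{lem:witness}
If $\cN$ is not injective, then there are $\psi\in\cS(\cN)$, finitely many
$\psi$-balanced pairs $(\vartheta_1^l,\vartheta_2^l)$, positive contractions
$z_l\in\bB(\cH)$, and $x\in\cN_{\mathrm{sa}}$ such that
\begin{equation}\label{eq:witness}
 \psi(x)>0,\qquad x\leq\sum_l(\vartheta_1^l-\vartheta_2^l)(z_l).
\end{equation}
\end{lemma}

\begin{proof}
Assume that no such data exist, and fix $\psi\in\cS(\cN)$. Let $\cZ$ be the set of
all sums on the right of \eqref{eq:witness}. Balanced pairs can be rescaled and
interchanged, so $\cZ$ is a real linear subspace of $\bB(\cH)_{\mathrm{sa}}$. By
assumption, $x+w\geq0$ with $x\in\cN_{\mathrm{sa}}$ and $w\in\cZ$ implies
$\psi(x)\geq0$. Hence $x+w\mapsto\psi(x)$ is a well-defined positive unital
functional on $\cN_{\mathrm{sa}}+\cZ$. It extends to a state $\widetilde\psi$ on
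$\bB(\cH)$, and $\widetilde\psi\circ\vartheta_1=\widetilde\psi\circ\vartheta_2$ for
every $\psi$-balanced pair.

We claim that, for finitely many $a_j,b_j\in\cN$,
\begin{equation}\label{eq:transfer}
 \sum_j\psi(a_j^*xb_j)=0\ \ (x\in\cN)
 \quad\Longrightarrow\quad
 \sum_j\widetilde\psi(a_j^*zb_j)=0\ \ (z\in\bB(\cH)).
\end{equation}
Indeed, under the hypothesis the two maps
$z\mapsto\sum_j(a_j\pm b_j)^*z(a_j\pm b_j)$ form a balanced pair. This shows that
the second sum has zero real part for self-adjoint $z$. Replacing $b_j$ by $ib_j$
treats the imaginary part.

Let $e=s(\psi)$, and represent $e\cN e$ on the GNS space $\cK_\psi$ of $\psi$, with
cyclic and separating vector $\xi$. Define $E_e\colon\bB(\cH)\to\bB(\cK_\psi)$ by
\[
 \langle E_e(z)b\xi,a\xi\rangle=\widetilde\psi(a^*zb),\qquad a,b\in e\cN e.
\]
This is a compression of the GNS representation of $\widetilde\psi$. So it is ucp,
and $E_e(x)=exe$ for $x\in\cN$.

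Let $J$ and $\sigma^\psi$ be the modular conjugation and the modular group. For an
entire analytic element $c\in e\cN e$, put $y'=JcJ$. Then $y'\xi=c_1\xi$ and
$y'^*\xi=c_2\xi$, where $c_1=\sigma^\psi_{-i/2}(c^*)$ and
$c_2=\sigma^\psi_{-i/2}(c)$. For $a,b\in e\cN e$ and $x\in\cN$,
\[
 \psi(a^*xbc_1)=\langle(exe)y'b\xi,a\xi\rangle
 =\langle(exe)b\xi,y'^*a\xi\rangle=\psi((ac_2)^*xb).
\]
By \eqref{eq:transfer}, the outer equality holds for $\widetilde\psi$ and all
$z\in\bB(\cH)$. In other words,
\[
 \langle E_e(z)y'b\xi,a\xi\rangle=\langle E_e(z)b\xi,y'^*a\xi\rangle.
\]
Thus $E_e(z)$ commutes with $y'$. These $y'$ are $\sigma$-weakly dense in the
commutant of $e\cN e$, so $E_e(z)\in e\cN e$.

We have found, for every support $e$ of a normal state, a contractive CP map
$E_e\colon\bB(\cH)\to\cN$ with $E_e(x)=exe$ on $\cN$. A point-$\sigma$-weak cluster
point as $e\uparrow1$ is a ucp map onto $\cN$ that fixes $\cN$. Hence $\cN$ is
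injective.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
For a divergence $\bS$ and a von Neumann algebra $\cN$, the following are
equivalent.
\begin{enumerate}
\item $\bS^{\mat}(\Phi\|\Psi)=\bS^{\bi}(\Phi\|\Psi)$ for every unital
$C^*$-algebra $\cM$ and all $\Phi,\Psi\in\CP(\cM,\cN)$.
\item $\bS^{\mat}(\Phi\|\Psi)=\bS^{\bi}(\Phi\|\Psi)$ for every $n$ and all channels
$\Phi,\Psi\colon M_n\to\cN$.
\item $\cN$ is injective, or $\bS=\widehat S_f$ for an operator convex function
$f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:injective} and Corollary~\ref{cor:mat}(2) show that (3)
implies (1), and (1) clearly implies (2). Suppose that (3) fails. We construct
channels that violate (2).

Put $\cN$ in standard form on $\cH$. Take $\psi$, $\vartheta_i^l$, $z_l$ and $x$
from Lemma~\ref{lem:witness}, and set
\[
 \varphi_l\coloneqq\psi\circ\vartheta_1^l|_\cN=\psi\circ\vartheta_2^l|_\cN,
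 \qquad C\coloneqq\sum_l\varphi_l(1).
\]
Choose $0<\delta<1$ with $2\delta C<\psi(x)$. Take $A\in M_d$, $\omega_1,\omega_2$,
$h$, $a_\pm$, $b_\pm$ and $\kappa$ from Lemma~\ref{lem:tangents}.

\medskip
\noindent\emph{Step 1: the maps and the standard ancilla.}
For each $l$, consider the CP map
\[
 \Lambda_l\coloneqq\omega_1\otimes\vartheta_1^l+\omega_2\otimes\vartheta_2^l
 \colon M_d\otimes\bB(\cH)\to\bB(\cH).
\]
Since $\omega_1$ and $\omega_2$ are sums of vector functionals,
$\Lambda_l(Y)=\sum_{j=1}^{m_l}v_j^*Yv_j$, where $v_j\xi=\eta_j\otimes c_j\xi$ with
$\eta_j\in\C^d$ and $c_j\in\cN$. Define
$V_l\colon\cH\to\C^{m_l}\otimes\C^d\otimes\cH$ by
$V_l\xi=\sum_je_j\otimes v_j\xi$, so that $V_l^*(1\otimes Y)V_l=\Lambda_l(Y)$. For
$X\in M_{m_l}$ put
\[
 \Phi^l(X)\coloneqq V_l^*(X\otimes A\otimes1)V_l,\qquad
 \Psi^l(X)\coloneqq V_l^*(X\otimes(1-A)\otimes1)V_l.
\]
The operator $V_l$ intertwines the actions of $\cN'$. Hence these CP maps take
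values in $\cN$.

Let $\zeta=V_l\xi_\psi$. The algebra $M_{m_l}\otimes\cN'$ is the commutant of
$M_d\otimes\cN$ on $\C^{m_l}\otimes\C^d\otimes\cH$. On it,
$\Phi^l_\psi=\zeta[A\otimes1]$ and $\Psi^l_\psi=\zeta[(1-A)\otimes1]$. On
$M_d\otimes\cN$ we have
$\omega_\zeta=\psi\circ\Lambda_l=(\omega_1+\omega_2)\otimes\varphi_l$. Parts (1)
and (4) of Lemma~\ref{lem:H} give
\begin{equation}\label{eq:lower}
 \sum_l\bS(\Phi^l_\psi\|\Psi^l_\psi)\geq hC.
\end{equation}

\medskip
\noindent\emph{Step 2: matrix ancillas.}
Let $\fa$ be a matrix ancilla with $\cA=M_n$. Its state on $\cN\otimes M_n$ is
implemented by a unit vector $\xi\in\cH\otimes\C^n\otimes\C^n$. Let $\omega$ be the
restriction of $\omega_\xi$ to $\bB(\cH)$, so that $\omega|_\cN=\psi_\fa$. Now
$M_{m_l}\otimes M_n$ commutes with all of $M_d\otimes\bB(\cH)$, and
$(V_l\otimes1)\xi$ implements $\omega\circ\Lambda_l$ on the latter algebra. We may
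therefore use Lemma~\ref{lem:H}(1), and then Lemma~\ref{lem:H}(4) with $z=z_l$.
Applying \eqref{eq:majorant} with the sign $+$ to the first term and with the sign
$-$ to the second, we get
\[
 \bS(\Phi^l_\fa\|\Psi^l_\fa)\leq H_{A\otimes1}(\omega\circ\Lambda_l)\leq\omega(Y_l),
\]
where
\begin{align*}
 Y_l&\coloneqq a_+\vartheta_1^l(z_l)+b_+\vartheta_2^l(z_l)
 +a_-\vartheta_1^l(1-z_l)+b_-\vartheta_2^l(1-z_l)\\
 &=a_-\vartheta_1^l(1)+b_-\vartheta_2^l(1)-\kappa\vartheta_1^l(z_l)
 +(b_+-b_-)\vartheta_2^l(z_l).
\end{align*}
By \eqref{eq:near}, $b_+-b_-\leq\kappa+\delta\kappa$. Together with
$0\leq\vartheta_2^l(z_l)\leq\vartheta_2^l(1)$ and \eqref{eq:witness}, this gives
\[
 \sum_lY_l\leq y\coloneqq
 \sum_l\bigl(a_-\vartheta_1^l(1)+(b_-+\delta\kappa)\vartheta_2^l(1)\bigr)-\kappa x.
\]
The element $y$ belongs to $\cN_{\mathrm{sa}}$. Hence
\begin{equation}\label{eq:upper}
 \sum_l\bS(\Phi^l_\fa\|\Psi^l_\fa)\leq\psi_\fa(y)
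 \qquad\text{for every matrix ancilla }\fa.
\end{equation}
On the other hand, \eqref{eq:near}, the choice of $\delta$, and \eqref{eq:lower}
give
\begin{equation}\label{eq:gap}
 \psi(y)\leq hC+\kappa\bigl(2\delta C-\psi(x)\bigr)
 <hC\leq\sum_l\bS(\Phi^l_\psi\|\Psi^l_\psi).
\end{equation}

\medskip
\noindent\emph{Step 3: completion to channels.}
By Lemma~\ref{lem:nonadditive}, $p_f$ is not affine on $(0,1)$. Choose
$0<t_1<t_2=\frac12<t_3<1$ so that it is not affine on $[t_1,t_3]$. By convexity,
the three vectors $(t_j,1-t_j,p_f(t_j))$ form a basis of $\mathbb R^3$. Choose
$\mu_j>0$ with $\sum_j\mu_jt_j=\sum_j\mu_j(1-t_j)=1$, and put
$s=\sum_j\mu_jp_f(t_j)$. For $\varepsilon>0$, the system
\begin{gather*}
 \sum_jt_jw_j=1-\varepsilon\sum_l\Phi^l(1),\qquad
 \sum_j(1-t_j)w_j=1-\varepsilon\sum_l\Psi^l(1),\\
 \sum_jp_f(t_j)w_j=s1-\varepsilon y
\end{gather*}
has a unique solution $w_1,w_2,w_3\in\cN_{\mathrm{sa}}$. As $\varepsilon\to0$,
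$w_j\to\mu_j1$ in norm. Fix $\varepsilon>0$ for which all $w_j$ are positive. On
$\cM_0=\bigoplus_lM_{m_l}\oplus\C^3$ define channels
\begin{align*}
 \Phi\bigl((X_l),(\lambda_j)\bigr)
 &=\varepsilon\sum_l\Phi^l(X_l)+\sum_j\lambda_jt_jw_j,\\
 \Psi\bigl((X_l),(\lambda_j)\bigr)
 &=\varepsilon\sum_l\Psi^l(X_l)+\sum_j\lambda_j(1-t_j)w_j.
\end{align*}
For every ancilla $\fa$, condition (D2) and \eqref{eq:scalar} give
\begin{align*}
 \bS(\Phi_\fa\|\Psi_\fa)
 &=\varepsilon\sum_l\bS(\Phi^l_\fa\|\Psi^l_\fa)+\sum_jp_f(t_j)\psi_\fa(w_j)\\
 &=s+\varepsilon\Bigl(\sum_l\bS(\Phi^l_\fa\|\Psi^l_\fa)-\psi_\fa(y)\Bigr).
\end{align*}
By \eqref{eq:upper} and \eqref{eq:gap},
\[
 \bS^{\mat}(\Phi\|\Psi)\leq s<\bS^{\bi}(\Phi\|\Psi).
\]
Finally, embed $\cM_0$ block diagonally in a full matrix algebra, and precompose
$\Phi$ and $\Psi$ with the conditional expectation onto $\cM_0$. Applying (D1) to
this expectation and to the inclusion shows that neither side changes.
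\end{proof}

\begin{corollary}\label{cor:araki}
Let $\bS$ be Araki's relative entropy, or let $\bS=\Smax$ for a convex function $f$
that is not operator convex. A von Neumann algebra $\cN$ is injective if and only
if $\bS^{\mat}=\bS^{\bi}$ for all channels from matrix algebras into $\cN$.
\end{corollary}

\begin{proof}
If $\bS=\widehat S_g$, then $g$ is the classical function of $\bS$. This is
excluded in the second case. In the first case it would make Araki's entropy equal
to the BS entropy, which is false; see Example~\ref{ex:free}.
\end{proof}

Lemma~\ref{lem:nonadditive} also shows that the construction in \cite{oka} cannot
be carried out for any other divergence.

\begin{corollary}\label{cor:opvalued}
For a divergence $\bS$, the following are equivalent.
\begin{enumerate}
\item For all $\cM$, $\cN$ and $\Phi,\Psi\in\CP(\cM,\cN)$, there is
$m\in\widehat\cN_{\mathrm{lb}}$ such that $\bS(\Phi_\psi\|\Psi_\psi)=m(\psi)$ for
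every faithful $\psi\in\cS(\cN)$.
\item $\bS=\widehat S_f$ for an operator convex function $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:standard} and Proposition~\ref{prop:agree} show that (2) implies
(1). If (2) fails, take $A$ from Lemma~\ref{lem:nonadditive}, and define
$\Phi,\Psi\colon\C\to M_d$ by $\Phi(1)=A$ and $\Psi(1)=1-A$. Then
$\bS(\Phi_\psi\|\Psi_\psi)=H_A(\psi)$, so \eqref{eq:nonadditive} rules out an
additive $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A free product example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ratio of the two stabilizations can be arbitrarily large. The following
construction is modelled on Haagerup's free group example \cite{haa}.

\begin{example}\label{ex:free}
Let $G$ be the free product of $n\geq3$ copies of $\mathbb Z/2\mathbb Z$, and let
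$\cN$ be its von Neumann algebra on $\ell^2(G)$, with trace $\tau$. Let
$u_1,\dots,u_n\in\cN$ be the generating symmetries. Fix $0<\varepsilon<1$ and put
$A_j=(1+\varepsilon u_j)/2$. Define channels $\Phi,\Psi\colon\C^{2n}\to\cN$ on the
minimal projections $e_{j,\pm}$ by
\[
 \Phi(e_{j,+})=\Psi(e_{j,-})=\frac{A_j}n,\qquad
 \Phi(e_{j,-})=\Psi(e_{j,+})=\frac{1-A_j}n.
\]
For a divergence $\bS$ and an ancilla $\fa=(\cA,\theta,\xi)$, condition (D2) gives
\[
 \bS(\Phi_\fa\|\Psi_\fa)=\frac1n\sum_j
 \Bigl(\bS(\xi[A_j]\|\xi[1-A_j])+\bS(\xi[1-A_j]\|\xi[A_j])\Bigr).
\]
By Lemma~\ref{lem:H}(1) and (3), this is at most
$p_f(\frac{1+\varepsilon}2)+p_f(\frac{1-\varepsilon}2)$. The standard ancilla of
$\tau$ attains this bound. To see this, split $\tau$ along the two spectral
projections of $u_j$ and use Lemma~\ref{lem:H}(2). Thus
\[
 \bS^{\bi}(\Phi\|\Psi)
 =p_f\Bigl(\frac{1+\varepsilon}2\Bigr)+p_f\Bigl(\frac{1-\varepsilon}2\Bigr).
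\]

Let $q_j\in\bB(\ell^2(G))$ be the projection onto the span of the reduced words
that begin with the $j$-th generator. Then $\sum_jq_j\leq1$ and $u_jq_ju_j=1-q_j$.
So $u_j$ and $q_j$ generate a unital copy of $M_2$, in which they become
$u=e_{12}+e_{21}$ and $e_{11}$. Put $A=(1+\varepsilon u)/2$ and $w=e_{11}-e_{22}$.
Let $k(r)$ be the value of $H_A$ at the state with density
$\operatorname{diag}(r,1-r)$. The function $k$ is concave, and $k(r)=k(1-r)$
because $\Ad u$ fixes $A$. Hence $k$ is nondecreasing on $[0,\frac12]$.

A matrix ancilla is implemented by a vector in $\ell^2(G)\otimes\C^N\otimes\C^N$
for some $N$. Let $\omega_j$ be the induced state on the $j$-th copy of $M_2$, and
put $r_j=\omega_j(q_j)$, so that $\sum_jr_j\leq1$. Since $wAw=1-A$,
Lemma~\ref{lem:H}(1) and (2) give
\[
 \bS(\Phi_\fa\|\Psi_\fa)
 \leq\frac1n\sum_j\bigl(H_A(\omega_j)+H_A(\omega_j\circ\Ad w)\bigr)
 \leq\frac2n\sum_jk(r_j)\leq2k\Bigl(\frac1n\Bigr).
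\]
Evaluating $k(1/n)$ in the GNS representation, we obtain
\[
 \bS^{\mat}(\Phi\|\Psi)\leq\bS(\rho_+\|\rho_-),\qquad
 \rho_\pm=\frac1n
 \begin{bmatrix}1&\pm\varepsilon\sqrt{n-1}\\\pm\varepsilon\sqrt{n-1}&n-1\end{bmatrix}.
\]

For the norm distance, these formulas give $\bS^{\bi}=2\varepsilon$ and
$\bS^{\mat}\leq4\varepsilon\sqrt{n-1}/n$. The ratio $2\sqrt{n-1}/n$ is the one in
Haagerup's example. For Araki's relative entropy, the matrices $\rho_\pm$ have
eigenvalues $(1\pm R)/2$, where $R^2=1-4(1-\varepsilon^2)(n-1)/n^2$. We get
\begin{align*}
 \bS^{\bi}(\Phi\|\Psi)&=\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon},\\
 \bS^{\mat}(\Phi\|\Psi)
 &\leq\frac{4\varepsilon^2(n-1)}{n^2R}\log\frac{1+R}{1-R}
 =O\Bigl(\frac{\log n}n\Bigr)\qquad(n\to\infty).
\end{align*}
For the BS entropy, Corollary~\ref{cor:mat} shows that both stabilizations equal
$\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}$ for every $n$.
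\end{example}

\end{document}
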